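\documentclass{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNn}{\mathbb{R}^{N\times n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bpsi}{\bm{\psi}}
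\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for degenerate double phase systems]{A short proof of partial regularity for degenerate double phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ok, Scilla and Stroffolini on the partial H\"older continuity of the gradient for degenerate elliptic systems with growth $H(x,t)=t^p+a(x)t^q$, where $0\le a\in C^{0,\alpha}$ and $\frac qp\le 1+\frac\alpha n$. The proof consists of one Caccioppoli inequality, one blow-up argument and one iteration. It uses neither higher integrability of the gradient nor harmonic approximation lemmas, and it works in the larger range $\frac qp<\frac n{n-1}$.
\end{abstract}

\keywords{double phase; degenerate system; partial regularity; blow-up; monotonicity.}
\subjclass[2020]{35J47, 35J92, 35B65}

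\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$ and $N\ge1$. We are concerned with solutions $\bu:\Omega\to\R^N$ of the system
\begin{equation}\label{eq:system}
\dv\bA(x,D\bu)=\bO\quad\text{in }\Omega,
\end{equation}
whose growth is governed by the double phase function
\begin{equation}\label{eq:H}
H(x,t):=t^p+a(x)t^q,\qquad 1<p\le q,\quad a\in C^{0,\alpha}(\Omega),\quad 0\le a\le L,
\end{equation}
where $\alpha\in(0,1]$. The customary restriction on the exponents is
\begin{equation}\label{eq:gap}
\frac qp\le1+\frac\alpha n .
\end{equation}
The field $\bA:\Omega\times\RNn\to\RNn$ vanishes at $\bxi=\bO$ and is differentiable in $\bxi$ elsewhere. With $0<\nu\le L$, it satisfies
\begin{gather}
|\bA(x,\bxi)|+|\bxi||D_\xi\bA(x,\bxi)|\le LH'(x,|\bxi|),\tag{A1}\label{A1}\\
\ip{D_\xi\bA(x,\bxi)\bze}{\bze}\ge\nu H''(x,|\bxi|)|\bze|^2\tag{A2}\label{A2}
\end{gather}
for $x\in\Omega$ and $\bxi,\bze\in\RNn$, $\bxi\ne\bO$. Primes stand for derivatives in $t$, and $\ip\cdot\cdot$ is the scalar product of matrices. By a \emph{weak solution} we mean a map $\bu\in W^{1,1}(\Omega;\R^N)$ such that $H(\cdot,|D\bu|)\in L^1(\Omega)$ and
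\begin{equation}\label{eq:weak}
\int_\Omega\ip{\bA(x,D\bu)}{D\bpsi}\dd x=0
\quad\text{for all }\bpsi\in W^{1,1}_0(\Omega;\R^N)\text{ with }H(\cdot,|D\bpsi|)\in L^1(\Omega).
\end{equation}

Solutions of the $p$-Laplace system have H\"older continuous gradients, by the work of Uhlenbeck \cite{Uh} and, for $p<2$, of Tolksdorf \cite{To} and Acerbi and Fusco \cite{AF}. For general systems one can only hope for regularity outside a closed null set. The first results of this kind are due to Morrey \cite{Mo} and to Giusti and Miranda \cite{GM}, and their blow-up method was carried over to quasiconvex integrals by Evans \cite{Ev}. Degenerate problems which resemble the $p$-Laplacian for small gradients were treated by Duzaar and Mingione \cite{DM}. They use $\mathcal A$-harmonic approximation where the mean of the gradient dominates its oscillation, and $p$-harmonic approximation elsewhere. This scheme was extended to autonomous integrals with $(p,q)$-growth by Schmidt \cite{Sch}, and to Orlicz growth in \cite{DLSV,DSV12,CO}.

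The double phase energy $\int H(x,|D\bu|)\dd x$ goes back to Zhikov \cite{Zh}. Its minimizers have H\"older continuous gradients under \eqref{eq:gap}, see \cite{CM,BCM}, and may be singular without it, see \cite{ELM,FMM}. Partial regularity for nondegenerate double phase systems with $p\ge2$ was studied by Ok \cite{Ok}. The degenerate system \eqref{eq:system}, for all $p>1$, was settled by Ok, Scilla and Stroffolini \cite{OSS}. Their proof applies Gehring's lemma twice, freezes $H$ on each ball, invokes the two Orlicz approximation lemmas (which rest on Lipschitz truncation), and joins two different iterations. The later papers \cite{JO,CZ} on double phase functionals also rely on higher integrability and approximation lemmas.

Our purpose is to prove the theorem of \cite{OSS} without these tools. For an affine map $\bl$ and a number $\lambda>0$ we use the excess functional
\begin{equation}\label{eq:excess}
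E(x_0,r,\bl,\lambda):=\fint_{B_r(x_0)}\Big(1+\frac{|\bu-\bl|}{(|D\bl|+\lambda)r}\Big)^{q-2}\Big(1+\frac{|\bu-\bl|}{\lambda r}\Big)^{2}\dd x .
\end{equation}
The inequality $E\le2$ says that $\bu$ is within about $\lambda r$ of $\bl$ on $B_r(x_0)$. We show by blow-up that it persists, with a new $\bl$, when $(r,\lambda)$ is replaced by $(\tau r,\tau^\beta\lambda)$. Three things keep the argument short. First, $E$ contains neither $D\bu$ nor $a(x)$, so that Sobolev's embedding alone controls the $q$-phase. Second, the rescaled maps are exact solutions of monotone systems, so that their limit is identified from weak convergence of the gradients. Third, $\tau$ may change from step to step. Hence we only need each blow-up limit to be regular, with no uniform estimate, and the same decay statement serves in the degenerate and in the nondegenerate regime.

The individual devices have precedents. The two regimes are those of \cite{DM}, and the integrand in \eqref{eq:excess} is a normalized variant of the shifted $N$-functions of \cite{DE}. Isernia, Leone and Verde \cite{ILV} already used an excess built on $\bu-\bl$, together with Sobolev's inequality, to avoid higher integrability; they prove partial H\"older continuity of $\bu$ under Orlicz growth, by means of the two approximation lemmas. Blow-up was applied to nondegenerate problems with $(p,q)$-growth in \cite{PS,BF}, and the bound $q<\frac{np}{n-1}$ occurs in \cite{PS}. The identification of the limit is Minty's argument \cite{Mi}. Iterated affine approximation follows Caffarelli \cite{Ca} and, for degenerate equations, Imbert and Silvestre \cite{IS}. A variable ratio $\tau$ is also a known device; see for instance \cite[Lemma~5.1]{Orth}.

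The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} collects elementary inequalities and the classical results that we quote. The Caccioppoli inequality is proved in Section~\ref{sec:cacc}, the blow-up and the iteration are carried out in Section~\ref{sec:decay}, and Section~\ref{sec:proof} completes the proof.

\subsection{Main result}\label{sec:main}

The remaining hypotheses are those of \cite{OSS}. There is $\beta_0\in(0,1)$ such that
\begin{equation}\tag{A3}\label{A3}
|\bA(x_1,\bxi)-\bA(x_2,\bxi)|\le L|x_1-x_2|^{\beta_0}\big(H'(x_1,|\bxi|)+H'(x_2,|\bxi|)\big)+L|a(x_1)-a(x_2)||\bxi|^{q-1}
\end{equation}
for all $x_1,x_2\in\Omega$ and $\bxi\in\RNn$, and
\begin{equation}\tag{A4}\label{A4}
|D_\xi\bA(x,\bxi+\bze)-D_\xi\bA(x,\bxi)|\le L\Big(\frac{|\bze|}{|\bxi|}\Big)^{\beta_0}H''(x,|\bxi|)
\quad\text{if }x\in\Omega,\ 0<|\bze|\le\tfrac12|\bxi| .
\end{equation}
Finally, to each $\delta>0$ there corresponds $\kappa>0$ with
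\begin{equation}\tag{A5}\label{A5}
\Big|\bA(x,\bxi)-H'(x,|\bxi|)\frac{\bxi}{|\bxi|}\Big|\le\delta H'(x,|\bxi|)
\quad\text{if }x\in\Omega,\ 0<|\bxi|\le\kappa .
\end{equation}
For a ball $B\subset\Omega$ we put
\[
H^-_B(t):=t^p+\big(\inf\nolimits_Ba\big)t^q,\qquad
\bV_{H^-_B}(\bP):=\sqrt{\frac{(H^-_B)'(|\bP|)}{|\bP|}}\,\bP .
\]
We write $\gamma_0=\gamma_0(n,N,p)\in(0,1)$ for a H\"older exponent of the gradients of $p$-harmonic maps, see Proposition~\ref{prop:classical}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}, \eqref{A1}--\eqref{A5}, and either \eqref{eq:gap} or, more generally,
\begin{equation}\label{eq:gap2}
\frac qp<\frac n{n-1}.
\end{equation}
Let $\bu$ be a weak solution to \eqref{eq:system}, and set
\begin{align*}
\Sigma_1&:=\Big\{x_0\in\Omega:\ \liminf_{r\to0^+}\fint_{B_r(x_0)}\big|\bV_{H^-_{B_r(x_0)}}(D\bu)-\big(\bV_{H^-_{B_r(x_0)}}(D\bu)\big)_{x_0,r}\big|^2\dd x>0\Big\},\\
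\Sigma_2&:=\Big\{x_0\in\Omega:\ \limsup_{r\to0^+}\fint_{B_r(x_0)}\big|\bV_{H^-_{B_r(x_0)}}(D\bu)\big|^2\dd x=\infty\Big\}.
\end{align*}
Then $\Omega_0:=\Omega\setminus(\Sigma_1\cup\Sigma_2)$ is open, $|\Omega\setminus\Omega_0|=0$, and $D\bu\in C^{0,\beta}_{\rm loc}(\Omega_0;\RNn)$ for every $\beta$ such that
\begin{equation}\label{eq:beta}
0<\beta\le\min\{\alpha,\beta_0\}\quad\text{and}\quad\beta<\gamma_0 .
\end{equation}
\end{theorem}

\begin{remark}
Since $1+\frac\alpha n<\frac n{n-1}$, the choice $\beta=\min\{\alpha,\beta_0,\gamma_0/2\}$ gives \cite[Theorem~1.1]{OSS}. Beyond the range \eqref{eq:gap} smooth maps need not be dense in energy, and it is then relevant that \eqref{eq:weak} admits all test maps of finite energy. As with any blow-up proof, the smallness threshold ($\varepsilon$ in Lemma~\ref{lem:decay}) is not explicit. This has no effect on $\beta$.
\end{remark}

\section{Preliminaries and auxiliary results}\label{sec:prelim}

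\subsection{Basic notation}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and both the solution $\bu$ and an exponent $\beta$ as in \eqref{eq:beta} are fixed. We write $B_r:=B_r(0)$, $(f)_{x_0,r}:=\fint_{B_r(x_0)}f\dd x$, and $m':=\frac m{m-1}$ for an exponent $m>1$. We also set
\[
p_0:=\min\{p,2\},\qquad q_0:=\max\{q,2\},\qquad \sigma:=\frac{np}{(n-1)q}>1 .
\]
The letter $c$ denotes constants $\ge1$ depending only on $n,N,p,q,\nu,L,[a]_{C^{0,\alpha}}$ and on the number $M$ fixed in Section~\ref{sec:cacc}, and $f\sim g$ means $c^{-1}g\le f\le cg$. By \eqref{eq:gap2}, on every ball $W^{1,p}$ embeds compactly into $L^q$. In particular $\bu\in L^q_{\rm loc}(\Omega;\R^N)$.

\subsection{Some elementary inequalities}

The first lemma is standard.

\begin{lemma}\label{lem:mono}
Let $x\in\Omega$, $\bQ,\bxi\in\RNn$ with $\bxi\neq\bO$, and $h:=(|\bQ|+|\bxi|)^{p-2}+a(x)(|\bQ|+|\bxi|)^{q-2}$. Then
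\[
|\bA(x,\bQ+\bxi)-\bA(x,\bQ)|\le ch|\bxi|,\qquad
\ip{\bA(x,\bQ+\bxi)-\bA(x,\bQ)}{\bxi}\ge c^{-1}h|\bxi|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{A1} and \eqref{A4}, $\bA(x,\cdot)$ is continuous, and $C^1$ away from the origin. After integrating \eqref{A1} and \eqref{A2} along the segment from $\bQ$ to $\bQ+\bxi$, it remains to see that
\[
\int_0^1|\bQ+s\bxi|^{m-2}\dd s\sim(|\bQ|+|\bxi|)^{m-2}\qquad\text{for }m\in\{p,q\}.
\]
We may assume $|\bQ|+|\bxi|=1$. Let $s_0$ minimize $|\bQ+s\bxi|$ on $[0,1]$. Then, for $s\in[0,1]$,
\[
1\ge|\bQ+s\bxi|\ge\max\{1-2|\bxi|,\,|s-s_0||\bxi|\}\ge\tfrac13|s-s_0| ,
\]
and the claim follows because $m-2>-1$.
\end{proof}

For $\theta\in(0,1]$ and $m\in\{p,q\}$ we define
\[
g_{m,\theta}(t):=(1+\theta t)^{m-2}(1+t)^2,\qquad t\ge0 .
\]

\begin{lemma}\label{lem:g}
Let $g=g_{m,\theta}$, $s,t\ge0$ and $\delta\in(0,1]$. Then
\begin{itemize}
\item[$(a)$] $p_0\,g(t)\le(1+t)g'(t)\le q_0\,g(t)$ and $(1+t)^{p_0}\le g(t)\le(1+t)^{q_0}$;
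\item[$(b)$] $\dfrac{g(t)}{1+t}\,s\le\delta g(t)+\delta^{1-q_0}g(s)$;
\item[$(c)$] $g_{p,\theta}\le g_{q,\theta}\le(g_{p,\theta})^{q/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $(1+t)g'(t)/g(t)=2+(m-2)\frac{\theta+\theta t}{1+\theta t}$ lies between $2$ and $m$. Hence $g(t)/(1+t)^{p_0}$ is nondecreasing and $g(t)/(1+t)^{q_0}$ is nonincreasing, which gives $(a)$. Part $(b)$ is clear if $s\le\delta(1+t)$. Otherwise define $T\ge\max\{s,t\}$ by $1+T=(1+s)/\delta$. The same monotonicity properties give
\[
\frac{g(t)}{1+t}\le\frac{g(T)}{1+T}\le\delta^{1-q_0}\frac{g(s)}{1+s},
\]
and $(b)$ follows. For $(c)$, note that $g_{q,\theta}(t)=(1+\theta t)^{q-p}g_{p,\theta}(t)$ and $1\le(1+\theta t)^p\le g_{p,\theta}(t)$.
\end{proof}

\subsection{$\mathcal A$-harmonic and $p$-harmonic functions}

We quote only the following two facts about elliptic systems, and only in this qualitative form.

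\begin{proposition}\label{prop:classical}
Let $B\subset\R^n$ be a ball.
\begin{itemize}
\item[$(a)$] Let $\mathcal A:\RNn\to\RNn$ be linear, with $\ip{\mathcal A\bxi}{\bxi}>0$ for $\bxi\ne\bO$. Every distributional solution $\bw\in W^{1,1}(B;\R^N)$ of $\dv(\mathcal AD\bw)=\bO$ is smooth in $B$.
\item[$(b)$] There is $\gamma_0=\gamma_0(n,N,p)\in(0,1)$ such that every weak solution $\bw\in W^{1,p}(B;\R^N)$ of $\dv(|D\bw|^{p-2}D\bw)=\bO$ belongs to $C^{1,\gamma_0}_{\rm loc}(B;\R^N)$.
\end{itemize}
\end{proposition}

Part $(a)$ is Weyl's lemma for systems. (Each component of $\bw$ is annihilated by the determinant of the system, which is a scalar elliptic operator with constant coefficients.) For part $(b)$ see \cite{Uh,To,AF}, or \cite{DSV09} for all $p>1$ at once.

We shall also use Campanato's criterion \cite[Chapter~2]{Gi}: if $\fint_{B_r(x_0)}|f-(f)_{x_0,r}|\dd x\le Cr^\beta$ for all $x_0$ in an open set $U$ and all $r\in(0,r_0]$, then $f$ has a representative in $C^{0,\beta}_{\rm loc}(U)$.

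\section{Caccioppoli type estimates}\label{sec:cacc}

In this section and the next we fix $M\ge1$.

\subsection{The rescaled system}

Consider a ball $B_r(x_0)$, an affine map $\bl:\R^n\to\R^N$ and a number $\lambda$ such that
\begin{equation}\label{eq:data}
B_r(x_0)\Subset\Omega,\qquad|D\bl|\le M,\qquad r^\beta\le\lambda\le1 .
\end{equation}
Put $\bQ:=D\bl$, $\mu:=|\bQ|+\lambda\le M+1$ and $\theta:=\lambda/\mu\in(0,1]$. For $y\in B_1$ let
\begin{gather*}
\bv(y):=\frac{(\bu-\bl)(x_0+ry)}{\lambda r},\qquad
\bF(y,\bxi):=\frac{\bA(x_0+ry,\bQ+\lambda\bxi)-\bA(x_0,\bQ)}{\lambda\mu^{p-2}},\\
G(y,t):=g_{p,\theta}(t)+b(y)g_{q,\theta}(t),\qquad\text{where}\quad 0\le b(y):=\mu^{q-p}a(x_0+ry)\le c .
\end{gather*}
With this notation, $E(x_0,r,\bl,\lambda)=\fint_{B_1}g_{q,\theta}(|\bv|)\dd y$. Since $\bu$ has finite energy, $G(\cdot,|D\bv|)\in L^1(B_1)$. Since $\bu\in L^q_{\rm loc}$, the product of $\bu-\bl$ with a cut-off function is admissible in \eqref{eq:weak}. Therefore
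\begin{equation}\label{eq:rescaled}
\int_{B_1}\ip{\bF(y,D\bv)}{D\bpsi}\dd y=0
\qquad\text{if }\bpsi\in C_0^\infty(B_1;\R^N),\text{ or if }\bpsi=\eta\bv\text{ with }\eta\in C^1_0(B_1).
\end{equation}
By Lemma~\ref{lem:mono}, each $\bF(y,\cdot)$ is monotone.

\begin{lemma}\label{lem:F}
Under \eqref{eq:data}, for all $y\in B_1$ and $\bxi\in\RNn$ we have
\begin{gather}
|\bF(y,\bxi)-\bF(0,\bxi)|\le c\,\frac{r^\beta}{\lambda}(1+|\bxi|)^{q-1},\label{eq:Fosc}\\
|\bF(y,\bxi)|\le c\,\frac{G(y,|\bxi|)}{1+|\bxi|},\qquad\ip{\bF(y,\bxi)}{\bxi}\ge c^{-1}G(y,|\bxi|)-c .\label{eq:Fgrowth}
\end{gather}
\end{lemma}

\begin{proof}
Write $t:=|\bxi|$. As $r\le1$ and $|\bQ+\lambda\bxi|\le\mu(1+t)$, conditions \eqref{A3} and \eqref{eq:beta} give
\[
|\bA(x_0+ry,\bQ+\lambda\bxi)-\bA(x_0,\bQ+\lambda\bxi)|\le cr^\beta\mu^{p-1}(1+t)^{q-1}.
\]
This proves \eqref{eq:Fosc}. In particular $|\bF(y,\bO)|\le c$, because $\bF(0,\bO)=\bO$. Now let $t>0$ and
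\[
\rho:=\frac{|\bQ|+\lambda t}\mu=1-\theta+\theta t,\qquad \tilde h:=\rho^{p-2}+b(y)\rho^{q-2}.
\]
Lemma~\ref{lem:mono} yields
\[
|\bF(y,\bxi)|\le c\,\tilde ht+c,\qquad\ip{\bF(y,\bxi)}{\bxi}\ge c^{-1}\tilde ht^2-ct .
\]
If $t\le1$, then $t\le\rho\le1$, so that $\tilde ht\le c$, and \eqref{eq:Fgrowth} holds because $G(y,t)\sim1$. If $t\ge1$, then $\frac12(1+\theta t)\le\rho\le1+\theta t$, so that $\tilde ht^2\sim G(y,t)$, and \eqref{eq:Fgrowth} holds because $G(y,t)\ge(1+t)^{p_0}$ with $p_0>1$.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}[Caccioppoli estimate]\label{lem:cacc}
If \eqref{eq:data} holds and $E(x_0,r,\bl,\lambda)\le2$, then
\begin{equation}\label{eq:cacc}
\int_{B_{1/2}}\big[G(y,|\bv|)+G(y,|D\bv|)\big]\dd y\le c
\end{equation}
and
\begin{equation}\label{eq:sobolev}
\int_{B_{1/2}}g_{q,\theta}(|\bv|)^\sigma\dd y\le c .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g}$(c)$ we have $G\le c\,g_{q,\theta}$, so that $\int_{B_1}G(y,|\bv|)\dd y\le c$. Take $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$, $\eta=1$ on $B_{1/2}$ and $|D\eta|\le4$. Testing \eqref{eq:rescaled} with $\eta^{q_0}\bv$ and using \eqref{eq:Fgrowth}, we find $c_1\ge1$ such that
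\begin{align*}
\int_{B_1}\eta^{q_0}G(y,|D\bv|)\dd y
&\le c_1+c_1\int_{B_1}\eta^{q_0-1}\frac{G(y,|D\bv|)}{1+|D\bv|}|\bv|\dd y\\
&\le c_1+\frac12\int_{B_1}\eta^{q_0}G(y,|D\bv|)\dd y+c\int_{B_1}G(y,|\bv|)\dd y .
\end{align*}
In the second line we applied Lemma~\ref{lem:g}$(b)$ to both summands of $G$, with $\delta=\eta(y)/(2c_1)$, wherever $\eta(y)>0$. Absorbing the middle term, which is finite, gives \eqref{eq:cacc}.

Next let $f:=g_{p,\theta}(|\bv|)$. By the chain rule and Lemma~\ref{lem:g}$(a)$, $(b)$ with $\delta=1$,
\[
|Df|\le q_0\frac{g_{p,\theta}(|\bv|)}{1+|\bv|}|D\bv|\le q_0\big[g_{p,\theta}(|\bv|)+g_{p,\theta}(|D\bv|)\big].
\]
Thus $\|f\|_{W^{1,1}(B_{1/2})}\le c$ by \eqref{eq:cacc}, and Sobolev's inequality gives $\int_{B_{1/2}}f^{n/(n-1)}\dd y\le c$. Since $g_{q,\theta}(|\bv|)^\sigma\le f^{n/(n-1)}$ by Lemma~\ref{lem:g}$(c)$, this proves \eqref{eq:sobolev}.
\end{proof}

\section{Decay estimates for the excess functional}\label{sec:decay}

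We call $(x_k,r_k,\bl_k,\lambda_k)$ a \emph{blow-up sequence} if each term satisfies \eqref{eq:data} and
\[
E(x_k,r_k,\bl_k,\lambda_k)\le2,\qquad\lambda_k\to0,\qquad r_k^\beta/\lambda_k\to0 .
\]
Given such a sequence, we attach the index $k$ to the objects of Section~\ref{sec:cacc}, and we write $B:=B_{1/2}$ and $\bS_k:=\bF_k(\cdot,D\bv_k)$. By \eqref{eq:cacc} and Lemma~\ref{lem:g}$(a)$, $(\bv_k)$ is bounded in $W^{1,p_0}(B)$. So, along a subsequence,
\begin{equation}\label{eq:limit}
\theta_k\to\theta_\infty\in[0,1],\qquad\bv_k\to\bw\quad\text{weakly in }W^{1,p_0}(B)\text{ and strongly in }L^1(B).
\end{equation}
Further subsequences will be taken without mention. Since $G_k(y,t)\le c(1+t)^{q_0}$, the first inequality in \eqref{eq:Fgrowth} gives
\begin{equation}\label{eq:Sbound}
|\bS_k|^{q_0'}\le c\,G_k(\cdot,|D\bv_k|),
\end{equation}
so that $(\bS_k)$ is bounded in $L^{q_0'}(B)$.

To identify $\bw$ we use the following observation. Suppose that $\bF_k(0,\cdot)\to\bF_\infty$ locally uniformly, and that $\bF_\infty(D\bv_k)$ is bounded in $L^s(B)$ for some $s>1$. Then
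\begin{equation}\label{eq:stress}
\bS_k-\bF_\infty(D\bv_k)\to\bO\quad\text{in }L^1(B).
\end{equation}
Indeed, for each $K>0$ the difference tends to zero uniformly on $\{|D\bv_k|\le K\}$, by \eqref{eq:Fosc}. The rest of $B$ has measure at most $c/K$, and the difference is bounded in $L^{\min\{s,q_0'\}}(B)$. Hence \eqref{eq:stress} follows from H\"older's inequality.

\subsection{Nondegenerate regime: $\mathcal A$-harmonic limits}

\begin{lemma}\label{lem:nondeg}
If $\theta_\infty=0$ in \eqref{eq:limit}, then $\bw$ is smooth in $B$.
\end{lemma}

\begin{proof}
We have $|\bQ_k|=(1-\theta_k)\mu_k$. Hence $\lambda_k/|\bQ_k|\to0$ and, for large $k$,
\[
H''(x_k,|\bQ_k|)\sim\frac{H'(x_k,|\bQ_k|)}{|\bQ_k|}\sim\mu_k^{p-2}.
\]
By \eqref{A1} and \eqref{A2} we may assume that $\mathcal A_k:=\mu_k^{2-p}D_\xi\bA(x_k,\bQ_k)$ converges to a linear map $\mathcal A$ with $\ip{\mathcal A\bxi}{\bxi}\ge c^{-1}|\bxi|^2$. If $\lambda_k|\bxi|\le\frac12|\bQ_k|$, then \eqref{A4} gives
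\[
|\bF_k(0,\bxi)-\mathcal A_k\bxi|
\le\frac{|\bxi|}{\mu_k^{p-2}}\int_0^1|D_\xi\bA(x_k,\bQ_k+s\lambda_k\bxi)-D_\xi\bA(x_k,\bQ_k)|\dd s
\le c\Big(\frac{\lambda_k|\bxi|}{|\bQ_k|}\Big)^{\beta_0}|\bxi| .
\]
As $\mathcal AD\bv_k$ is bounded in $L^{p_0}(B)$, \eqref{eq:stress} holds with $\bF_\infty=\mathcal A$. Since $\dv\bS_k=\bO$ by \eqref{eq:rescaled}, we obtain $\dv(\mathcal AD\bw)=\bO$, and Proposition~\ref{prop:classical}$(a)$ applies.
\end{proof}

\subsection{Degenerate regime: $p$-harmonic limits}

\begin{lemma}\label{lem:deg}
If $\theta_\infty>0$ in \eqref{eq:limit}, then $\bw\in C^{1,\gamma_0}_{\rm loc}(B;\R^N)$.
\end{lemma}

\begin{proof}
Now $|\bQ_k|/\lambda_k=\theta_k^{-1}-1$ is bounded, so we may assume that $\bQ_k/\lambda_k\to\bP$ and $a(x_k)\to a_\infty$. Since $\lambda_k\to0$, \eqref{A5} shows that $\lambda_k^{1-p}\bA(x_k,\lambda_k\bxi)\to c_0|\bxi|^{p-2}\bxi$ locally uniformly, where $c_0=p$ if $q>p$ and $c_0=p(1+a_\infty)$ if $q=p$. Consequently, locally uniformly,
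\[
\bF_k(0,\bxi)\to\bF_\infty(\bxi):=c_0\theta_\infty^{p-2}\big(|\bP+\bxi|^{p-2}(\bP+\bxi)-|\bP|^{p-2}\bP\big).
\]

Because $\inf_k\theta_k>0$, the function $g_{m,\theta_k}(t)$ is comparable to $(1+t)^m$ uniformly in $k$. By \eqref{eq:cacc}, $\bv_k\to\bw$ weakly in $W^{1,p}(B)$, and hence strongly in $L^q(B)$. For the same reason \eqref{eq:Sbound} holds with $q$ in place of $q_0$ and a constant independent of $k$. So we may assume that $\bS_k\to\bS$ weakly in $L^{q'}(B)$, and then $\dv\bS=\bO$. Moreover, $\bF_\infty(D\bv_k)$ is bounded in $L^{p'}(B)$, so that \eqref{eq:stress} holds and shows that $\bS\in L^{p'}(B)$. The equation $\dv\bS=\bO$ can therefore be tested with maps in $W^{1,p}_0(B;\R^N)$.

Let $0\le\eta\in C_0^\infty(B)$. Testing \eqref{eq:rescaled} with $\eta\bv_k$, and $\dv\bS=\bO$ with $\eta\bw$, we get
\[
\int_B\eta\ip{\bS_k}{D\bv_k}\dd y=-\int_B\ip{\bS_k}{\bv_k\otimes D\eta}\dd y
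\ \longrightarrow\ -\int_B\ip{\bS}{\bw\otimes D\eta}\dd y=\int_B\eta\ip{\bS}{D\bw}\dd y .
\]
For fixed $\bxi\in\RNn$ we have $\bF_k(\cdot,\bxi)\to\bF_\infty(\bxi)$ uniformly on $B$, by \eqref{eq:Fosc}. Monotonicity thus gives
\[
0\le\lim_{k\to\infty}\int_B\eta\ip{\bS_k-\bF_k(y,\bxi)}{D\bv_k-\bxi}\dd y=\int_B\eta\ip{\bS-\bF_\infty(\bxi)}{D\bw-\bxi}\dd y .
\]
It follows that, for almost every $y\in B$, the inequality $\ip{\bS(y)-\bF_\infty(\bxi)}{D\bw(y)-\bxi}\ge0$ holds for all rational $\bxi$, and by continuity for all $\bxi$. Choose $\bxi=D\bw(y)\pm s\bze$ with $\bze$ arbitrary, divide by $s$, and let $s\to0^+$. This yields $\bS=\bF_\infty(D\bw)$ almost everywhere. Hence $y\mapsto\bw(y)+\bP y$ solves the $p$-Laplace system, and Proposition~\ref{prop:classical}$(b)$ applies.
\end{proof}

\subsection{Decay and iteration}

From here on the two regimes need not be distinguished.

\begin{lemma}\label{lem:decay}
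There is $\varepsilon\in(0,\frac14]$, independent of $x_0,r,\bl$ and $\lambda$, with the following property. If
\begin{equation}\label{eq:small}
B_r(x_0)\Subset\Omega,\qquad|D\bl|\le M,\qquad\lambda\le\varepsilon,\qquad r^\beta\le\varepsilon\lambda,\qquad E(x_0,r,\bl,\lambda)\le2,
\end{equation}
then there are $\tau\in[\varepsilon,\frac14]$ and an affine map $\tilde{\bl}$ such that
\begin{equation}\label{eq:decay}
|D\tilde{\bl}-D\bl|\le\lambda/\varepsilon\qquad\text{and}\qquad E(x_0,\tau r,\tilde{\bl},\tau^\beta\lambda)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each $k\ge4$ there is a counterexample $(x_k,r_k,\bl_k,\lambda_k)$ with $\varepsilon=1/k$. These form a blow-up sequence, and we pass to a subsequence satisfying \eqref{eq:limit}. By Lemmas~\ref{lem:nondeg} and~\ref{lem:deg}, $\bw\in C^{1,\gamma_0}_{\rm loc}(B;\R^N)$. Let $\bT(y):=\bw(0)+D\bw(0)y$, and define $d>0$ by $(1+2d)^{q_0}=\frac32$. As $\beta<\gamma_0$, we can fix $\tau\in(0,\frac14]$ such that
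\begin{equation}\label{eq:taylor}
|\bw-\bT|\le d\,\tau^{1+\beta}\quad\text{on }B_\tau .
\end{equation}
Put $\tilde{\bl}_k(x):=\bl_k(x)+\lambda_kr_k\bT\big(\frac{x-x_k}{r_k}\big)$. A change of variables gives
\[
E(x_k,\tau r_k,\tilde{\bl}_k,\tau^\beta\lambda_k)=\fint_{B_\tau}g_{q,\tilde\theta_k}(t_k)\dd y,
\quad\text{where}\quad t_k:=\frac{|\bv_k-\bT|}{\tau^{1+\beta}},\quad
\frac1{\tilde\theta_k}:=1+\frac1{\tau^{\beta}}\Big|\frac{\bQ_k}{\lambda_k}+D\bw(0)\Big| .
\]
Recall that $1/\theta_k=1+|\bQ_k|/\lambda_k$. With constants that depend on $\tau$ and $\bT$ but not on $k$, we see that $\tilde\theta_k$ is comparable to $\theta_k$, and $1+t_k$ to $1+|\bv_k|$. As $\theta_k,\tilde\theta_k\le1$, also $1+\tilde\theta_kt_k$ is comparable to $1+\theta_k|\bv_k|$. Thus $g_{q,\tilde\theta_k}(t_k)$ is comparable to $g_{q,\theta_k}(|\bv_k|)$, and by \eqref{eq:sobolev} it is bounded in $L^\sigma(B_\tau)$.

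Where $t_k\le2d$ we have $g_{q,\tilde\theta_k}(t_k)\le\frac32$, by Lemma~\ref{lem:g}$(a)$. The measure of $B_\tau\cap\{t_k>2d\}$ tends to zero, by \eqref{eq:limit} and \eqref{eq:taylor}. Since $\sigma>1$, H\"older's inequality gives
\[
\limsup_{k\to\infty}E(x_k,\tau r_k,\tilde{\bl}_k,\tau^\beta\lambda_k)\le\tfrac32 .
\]
For large $k$ we also have $\tau\ge1/k$ and $|D\tilde{\bl}_k-D\bl_k|=\lambda_k|D\bw(0)|\le k\lambda_k$. So \eqref{eq:decay} holds for the $k$-th counterexample, a contradiction.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $\varepsilon$ be as in Lemma~\ref{lem:decay}, and $\lambda_0:=\varepsilon(1-4^{-\beta})$. Suppose that $B_R(x_0)\Subset\Omega$, $R^\beta\le\varepsilon\lambda_0$, and $E(x_0,R,\bl_0,\lambda_0)\le2$ for an affine map $\bl_0$ with $|D\bl_0|\le M-1$. Then
\[
\fint_{B_r(x_0)}|D\bu-(D\bu)_{x_0,r}|\dd x\le c\,\varepsilon^{-n}\Big(\frac rR\Big)^\beta\qquad\text{for }0<r\le\frac R2 .
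\]
\end{lemma}

\begin{proof}
Starting from $r_0:=R$, we apply Lemma~\ref{lem:decay} repeatedly. This produces radii $r_j$ and affine maps $\bl_j$ such that, with $\lambda_j:=\lambda_0(r_j/R)^\beta$,
\[
\varepsilon r_j\le r_{j+1}\le\frac{r_j}4,\qquad|D\bl_{j+1}-D\bl_j|\le\frac{\lambda_j}\varepsilon,\qquad E(x_0,r_j,\bl_j,\lambda_j)\le2 .
\]
Indeed, \eqref{eq:small} holds at every step, because $\lambda_j$ decreases, $r_j^\beta/\lambda_j$ is constant, and
\[
|D\bl_j|\le M-1+\frac{\lambda_0}\varepsilon\sum_{i=0}^\infty4^{-i\beta}=M .
\]
Given $r$, choose $j$ with $r_{j+1}<2r\le r_j$. Since $G(y,t)\ge t$, estimate \eqref{eq:cacc} gives
\[
\fint_{B_r(x_0)}|D\bu-(D\bu)_{x_0,r}|\dd x\le2\varepsilon^{-n}\fint_{B_{r_j/2}(x_0)}|D\bu-D\bl_j|\dd x\le c\,\varepsilon^{-n}\lambda_j .
\]
Finally, $\lambda_j\le\varepsilon\big(\frac{2r}{\varepsilon R}\big)^\beta\le2\big(\frac rR\big)^\beta$.
\end{proof}

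\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal R$ be the set of points $x_1\in\Omega$ for which there are radii $R_j\to0$ and a bounded sequence $(\bQ_j)$ in $\RNn$ such that
\begin{equation}\label{eq:regular}
\lim_{j\to\infty}\fint_{B_{R_j}(x_1)}|D\bu-\bQ_j|^p\dd x=0 .
\end{equation}
By Lebesgue's differentiation theorem, $|\Omega\setminus\mathcal R|=0$.

\smallskip
\emph{Step 1. $D\bu$ is of class $C^{0,\beta}$ near every $x_1\in\mathcal R$.}
Take $M:=1+\sup_j|\bQ_j|$, and let $\varepsilon$ and $\lambda_0$ be as in Lemma~\ref{lem:iteration}. Put $\bl_j(x):=(\bu)_{x_1,R_j}+\bQ_j(x-x_1)$. The numbers $\theta_j:=\lambda_0/(|\bQ_j|+\lambda_0)$ are at least $\lambda_0/M$. Hence $g_{q,\theta_j}(t)\le\frac32+Ct^q$ for all $t\ge0$, where $C$ denotes constants independent of $j$. By the Sobolev--Poincar\'e inequality,
\[
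E(x_1,R_j,\bl_j,\lambda_0)\le\frac32+C\fint_{B_{R_j}(x_1)}\Big|\frac{\bu-\bl_j}{R_j}\Big|^q\dd x
\le\frac32+C\Big(\fint_{B_{R_j}(x_1)}|D\bu-\bQ_j|^p\dd x\Big)^{q/p}.
\]
We can therefore fix $j$ such that $B_{2R_j}(x_1)\Subset\Omega$, $R_j^\beta\le\varepsilon\lambda_0$ and $E(x_1,R_j,\bl_j,\lambda_0)<2$. The quantity $E(x_0,R_j,\bl_j,\lambda_0)$ is the mean of a fixed locally integrable function over $B_{R_j}(x_0)$, so it is continuous in $x_0$. Thus Lemma~\ref{lem:iteration} applies, with $R=R_j$, at all points $x_0$ near $x_1$. Campanato's criterion proves the claim.

\smallskip
\emph{Step 2. $\Omega_0\subset\mathcal R$.}
For $s\in[0,L]$ let $\bW_s(\bP):=(p|\bP|^{p-2}+qs|\bP|^{q-2})^{1/2}\bP$ and $\bW_s(\bO):=\bO$, so that $\bV_{H^-_B}=\bW_{\inf_Ba}$ for every ball $B\subset\Omega$. Each $\bW_s$ is a bijection of $\RNn$ with $|\bW_s(\bP)|^2\ge|\bP|^p$, and $(s,\bP)\mapsto\bW_s(\bP)$ is continuous. Consequently, for all $K,\delta>0$ there is $C_{K,\delta}$ such that
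\begin{equation}\label{eq:W}
|\bP-\bQ|^p\le\delta+C_{K,\delta}|\bW_s(\bP)-\bW_s(\bQ)|^2\qquad\text{for }\bP\in\RNn,\ |\bQ|\le K,\ s\in[0,L].
\end{equation}
Indeed, for $|\bP|$ larger than a suitable $K_1$ this follows from $|\bW_s(\bP)|^2\ge|\bP|^p$. On the compact set of triples $(s,\bP,\bQ)$ with $|\bP|\le K_1$, $|\bQ|\le K$ and $|\bP-\bQ|^p\ge\delta$, the function $|\bW_s(\bP)-\bW_s(\bQ)|$ has a positive lower bound.

Now let $x_1\in\Omega_0$. Since $x_1\notin\Sigma_1$, there are radii $R_j\to0$ such that
\[
\fint_{B_{R_j}(x_1)}|\bW_{s_j}(D\bu)-\bW_{s_j}(\bQ_j)|^2\dd x\to0,
\]
where $s_j:=\inf_{B_{R_j}(x_1)}a$ and $\bQ_j$ is defined by $\bW_{s_j}(\bQ_j)=(\bW_{s_j}(D\bu))_{x_1,R_j}$. Since $x_1\notin\Sigma_2$ and
\[
|\bQ_j|^p\le|\bW_{s_j}(\bQ_j)|^2\le\fint_{B_{R_j}(x_1)}|\bW_{s_j}(D\bu)|^2\dd x,
\]
the sequence $(\bQ_j)$ is bounded. As $\delta$ in \eqref{eq:W} is arbitrary, \eqref{eq:regular} follows.

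\smallskip
\emph{Step 3. Conclusion.}
A point near which $D\bu$ is continuous lies neither in $\Sigma_1$ nor in $\Sigma_2$, because $(s,\bP)\mapsto\bW_s(\bP)$ is uniformly continuous on bounded sets. By Step~1, every point of $\mathcal R$ therefore has a neighbourhood contained in $\Omega_0$. Together with Step~2, this shows that $\Omega_0=\mathcal R$ and that this set is open. Hence $|\Omega\setminus\Omega_0|=0$ and $D\bu\in C^{0,\beta}_{\rm loc}(\Omega_0;\RNn)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Regularity for minimizers of non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl. 140 (1989), 115--135.

\bibitem{BCM} P. Baroni, M. Colombo and G. Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 62.

\bibitem{BF} M. Bildhauer and M. Fuchs, \emph{$C^{1,\alpha}$-solutions to non-autonomous anisotropic variational problems}, Calc. Var. Partial Differential Equations 24 (2005), 309--340.

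\bibitem{Ca} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) 130 (1989), 189--213.

\bibitem{CO} P. Celada and J. Ok, \emph{Partial regularity for non-autonomous degenerate quasi-convex functionals with general growth}, Nonlinear Anal. 194 (2020), 111473.

\bibitem{CZ} W. Chang and S. Zheng, \emph{Partial regularity for local minimizers of functionals with double-phase Orlicz growth}, arXiv:2609.31242.

\bibitem{CM} M. Colombo and G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. 215 (2015), 443--496.

\bibitem{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.

\bibitem{DLSV} L. Diening, D. Lengeler, B. Stroffolini and A. Verde, \emph{Partial regularity for minimizers of quasi-convex functionals with general growth}, SIAM J. Math. Anal. 44 (2012), 3594--3616.

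\bibitem{DSV09} L. Diening, B. Stroffolini and A. Verde, \emph{Everywhere regularity of functionals with $\varphi$-growth}, Manuscripta Math. 129 (2009), 449--481.

\bibitem{DSV12} L. Diening, B. Stroffolini and A. Verde, \emph{The $\varphi$-harmonic approximation and the regularity of $\varphi$-harmonic maps}, J. Differential Equations 253 (2012), 1943--1958.

\bibitem{DM} F. Duzaar and G. Mingione, \emph{Regularity for degenerate elliptic problems via $p$-harmonic approximation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 735--766.

\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations 204 (2004), 5--55.

\bibitem{Ev} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986), 227--252.

\bibitem{FMM} I. Fonseca, J. Mal\'y and G. Mingione, \emph{Scalar minimizers with fractal singular sets}, Arch. Ration. Mech. Anal. 172 (2004), 295--307.

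\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GM} E. Giusti and M. Miranda, \emph{Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari}, Arch. Rational Mech. Anal. 31 (1968), 173--184.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{ILV} T. Isernia, C. Leone and A. Verde, \emph{Partial regularity result for non-autonomous elliptic systems with general growth}, arXiv:2108.13829.

\bibitem{JO} S. Jeong and J. Ok, \emph{Double phase quasiconvex functionals and their partial regularity theory}, arXiv:2603.19696.

\bibitem{Mi} G. J. Minty, \emph{On a ``monotonicity'' method for the solution of nonlinear equations in Banach spaces}, Proc. Nat. Acad. Sci. U.S.A. 50 (1963), 1038--1041.

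\bibitem{Mo} C. B. Morrey, Jr., \emph{Partial regularity results for non-linear elliptic systems}, J. Math. Mech. 17 (1968), 649--670.

\bibitem{Ok} J. Ok, \emph{Partial regularity for general systems of double phase type with continuous coefficients}, Nonlinear Anal. 177 (2018), 673--698.

\bibitem{OSS} J. Ok, G. Scilla and B. Stroffolini, \emph{Partial regularity for degenerate systems of double phase type}, J. Differential Equations 432 (2025), 113207; arXiv:2410.14350.

\bibitem{PS} A. Passarelli di Napoli and F. Siepe, \emph{A regularity result for a class of anisotropic systems}, Rend. Istit. Mat. Univ. Trieste 28 (1996), 13--31.

\bibitem{Sch} T. Schmidt, \emph{Regularity theorems for degenerate quasiconvex energies with $(p,q)$-growth}, Adv. Calc. Var. 1 (2008), 241--270.

\bibitem{To} P. Tolksdorf, \emph{Everywhere-regularity for some quasilinear systems with a lack of ellipticity}, Ann. Mat. Pura Appl. (4) 134 (1983), 241--266.

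\bibitem{Uh} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977), 219--240.

\bibitem{Zh} V. V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995), 249--269.

\bibitem{Orth} \emph{$C^{1,\alpha}$-regularity of the planar orthotropic $p$-Laplacian equation}, preprint, arXiv:2612.16748.

\end{thebibliography}

\end{document}
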